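\documentclass[preprint]{elsarticle}
\usepackage{amsmath,amssymb,stmaryrd,cmll}

\def\Bot{{{\bot}\mskip-11mu{\bot}}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\com}[2]{\langle\,#1\,|\,#2\,\rangle}
\newcommand{\den}[1]{\llbracket #1\rrbracket}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\pb}{p_\beta}
\newcommand{\dn}{{\downarrow}}
\newcommand{\km}{\mathsf{m}}
\newcommand{\Time}{\mathbf{Time}}
\newcommand{\nxt}{\mathsf{next}}
\newcommand{\tick}{\mathsf{tick}}
\newcommand{\Bad}{\mathsf{Bad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\inn}{\mathsf{in}}
\newcommand{\out}{\mathsf{out}}
\newcommand{\subtitle}[1]{\medskip\noindent\textbf{#1\quad\textemdash\quad}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Property}
\newdefinition{defn}[thm]{Definition}
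\newdefinition{rmk}[thm]{Remark}
\newdefinition{rmks}[thm]{Remarks}
\newdefinition{exa}[thm]{Example}
\newproof{proof}{Proof}

\begin{document}

\begin{frontmatter}
\title{Every quantitative realizability model is a forcing extension of one Krivine model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brunel proved that linear forcing over the integers, composed with realizability on a countdown machine, gives a quantitative realizability model of propositional multiplicative affine logic. We prove that every quantitative model has a forcing decomposition, for every monoid, at all orders and with exponentials. The ground can be taken to be one fixed Krivine model on the unmodified calculus, with a decidable pole, so that only the forcing structure varies. We also determine the monoids over which the countdown machine gives all models. Finally, we show that the normalization model cannot serve as the ground, whatever the program transformation.
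\end{abstract}
\end{frontmatter}

\section{Introduction}

In Krivine's classical realizability \cite{Kr09}, a model is determined by a \emph{pole}, a set of commands closed under anti-reduction. This closure makes the model insensitive to running time: a realizer that has been slowed down is still a realizer. Quantitative realizability, which originates in the work of Dal Lago and Hofmann \cite{DH11} and was given a classical form by Brunel \cite{Br12}, attaches to each realizer a weight that pays for its reduction steps. This paper shows that the second kind of model always reduces to the first by forcing.

\subtitle{Brunel's decomposition}
Krivine \cite{Kr11} combined realizability with forcing, and Miquel \cite{Mi11} described the resulting program transformation. Brunel introduced a linear forcing translation $p\Vdash_f A$ and proved a \emph{connection theorem} \cite[\S5.7]{Br12}. For each pole of a certain countdown machine, it provides a quantitative pole over $\N$ such that
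\[(t,p)\Vdash A\iff t\Vdash^\bullet(p\Vdash_f A)\]
for every propositional formula $A$ of multiplicative affine logic. This result has three limitations.
\begin{enumerate}
\item Quantifiers, exponentials and monoids other than $\N$ are only sketched.
\item The ground relation $\Vdash^\bullet$ is not a Krivine model. Its pole is not closed under anti-reduction, and adequacy fails for it \cite[\S5.5]{Br12}.
\item It goes in one direction only. A remark following the theorem asserts, without an example, that the converse is false.
\end{enumerate}

\subtitle{Later work}
Brunel and Madet \cite{BM12} extended quantitative realizability to references and recursive types. Brunel's thesis \cite{Br14} takes the direct implication much further, with a linear forcing program transformation, a monitoring machine, and an iteration of forcing on monitoring algebras. We claim no novelty for the use of general monoids in that direction, nor for reading linear forcing as state passing. Implicative algebras \cite{Mi20} and their linear version \cite{LPS26} place forcing and realizability in a common algebraic setting. To our knowledge, none of these works shows that all quantitative models arise by forcing.

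\subtitle{A universal Krivine model}
Our main result (Theorems \ref{th:connection} and \ref{th:universal}) removes the three limitations together. There are one program transformation $t\mapsto t^\circ$ of the calculus into itself, and one decidable ordinary pole $\U^\bullet$, with the following property. For every quantitative monoid and every saturated pole over it, there is a forcing predicate such that
\[(t,p)\Vdash A\iff t^\circ\Vdash_{\U^\bullet}(p\Vdash_f A)\]
for every higher-order formula $A$, with exponentials. Conversely, every forcing predicate gives a saturated pole in this way.

The difficulty is that a Krivine model contains many realizers that are not transformed programs. They may copy or reset the counter, and higher-order quantifiers can detect them. We deal with the first problem through the choice of the pole, adapting Krivine's method of threads (see \cite{GM16}). We deal with the second by letting quantifiers range over names, using a logical relation in the manner of Friedman \cite{Fr75}.

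\subtitle{The countdown machine}
We also answer the converse question for Brunel's own machine (Theorem \ref{th:countdown}). Under the usual assumptions on the monoid, that machine gives all saturated poles exactly when every weight is equivalent to a multiple of the cost of one step. It always gives all poles of terminating commands, which are those used in implicit complexity.

\subtitle{Ordinary reducibility}
One might hope for more, namely that the ground could be the pole of normalizing commands. We prove that this is impossible already for the time model over $\N$, for any program transformation and any forcing predicate (Theorem \ref{th:normalization}).

\subtitle{Outline}
Sections \ref{sec:calculus} and \ref{sec:real} recall the calculus and its models. Section \ref{sec:forcing} proves the higher-order connection theorem over a Krivine model. Section \ref{sec:converse} contains the converse and the two results on its limits.

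\section{The calculus}\label{sec:calculus}

We use the fragment of Munch-Maccagnoni's system L \cite{Mu09} chosen in \cite{Br12}, including its exponential constructs.

\subsection{Term syntax}

Positive variables are written $x,y,z,s$ and negative ones $\alpha,\gamma$. The letter $\kappa$ stands for either.
\[
\begin{array}{lrcl}
\text{values}& V&::=&V_+\mid t_-\\
\text{positive values}& V_+&::=&x\mid k_+\mid (V,V')\mid\{V\}\mid\, !V\\
\text{positive terms}& t_+&::=&V_+\mid\mu\alpha.c\\
\text{negative terms}& t_-&::=&\alpha\mid k_-\mid\mu x.c\mid\mu\pi.c\\
\text{patterns}&\pi&::=&(\kappa,\kappa')\mid\{\kappa\}\mid\, !\kappa\\
\text{commands}&c&::=&\com{t_+}{t_-}
\end{array}
\]
The \emph{instructions} $k_\pm$ range over effectively given countable sets. We assume that there is at least one positive instruction, and we fix one, $\sharp$.

Every command has a \emph{head} $t$, which is not a positive value, and an \emph{argument} $V$, which is a value of the opposite polarity. We write it $t\star V$, so that
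\[t_-\star V_+=\com{V_+}{t_-},\qquad (\mu\alpha.c)\star t_-=\com{\mu\alpha.c}{t_-}.\]

\subsection{Reduction}

The rules are
\[(\mu\kappa.c)\star V\to_\mu c[V/\kappa],\qquad (\mu\pi.c)\star\pi[\vec V/\vec\kappa]\to_\beta c[\vec V/\vec\kappa],\]
where $\vec\kappa$ lists the variables of $\pi$ and polarities must match. Reduction is deterministic, applies to open commands too, and is preserved by the substitution of values. We put $\delta=\mu\{\alpha\}.\com{\{\alpha\}}{\alpha}$ and $\Omega=\com{\{\delta\}}{\delta}$, so that $\Omega\to_\beta\Omega$.

\begin{prop}\label{prop:mu}
There is no infinite sequence of $\mu$-steps.
\end{prop}
\begin{proof}
We map commands to simply typed $\lambda$-terms of a base type $r$. Send every positive value to one constant of a base type $v$. Send every $k_-$ and every $\mu\pi.c$ to one constant of type $v\to r$. Give negative variables the type $v\to r$, read $\mu\kappa$ as $\lambda\kappa$, and read $t\star V$ as an application. Each $\mu$-step becomes a $\beta$-step, and strong normalization applies.\qed
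\end{proof}

Let $\widehat c$ be the $\mu$-normal form of $c$. Put $c_{(0)}=\widehat c$, and $c_{(n+1)}=\widehat d$ if $c_{(n)}\to_\beta d$. We write $\Time(c)$ for the last $n$ such that $c_{(n)}$ is defined, and $\Time(c)=\infty$ if there is no last one.

\subsection{Kinds and type constructors}

The kinds are $\sigma,\tau::=\iota\mid o^+\mid o^-\mid\sigma\to\tau$. Constructors are simply typed $\lambda$-terms over these kinds, with zero, successor, the recursors $rec_\tau$, and the following formula formers. Here $P$ is positive and $A,B$ have any polarity.
\[A^\bot,\qquad A\otimes B,\qquad\dn A,\qquad !A,\qquad\exists x^\sigma.P,\qquad\forall x^\sigma.P.\]
Negation reverses the polarity, and the other five formulas are positive. The connectives $\parr$, $\uparrow$, $?$ and the quantifiers over negative formulas are defined by De Morgan duality. Negation at higher kinds is defined pointwise. This gives the formulas of the systems MAL$\omega$ and SAL$\omega$ of \cite{Br12}. We shall not need their typing rules.

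\section{Quantitative realizability}\label{sec:real}

\subsection{Monoids and poles}

\begin{defn}
A \emph{quantitative monoid} is a preordered commutative monoid $(\M,+,0,\le)$ with a monotone map $\norm{\cdot}:\M\to\N$ such that $\norm p+\norm q\le\norm{p+q}$. We fix an element $\pb\in\M$, and an arbitrary map $!:\M\to\M$ to interpret the exponentials.

A \emph{saturated pole} is a set $\Bot$ of pairs $(c,p)$, with $c$ a closed command and $p\in\M$, such that:
\begin{itemize}
\item if $c\to_\beta c'$ and $(c',p)\in\Bot$, then $(c,p+\pb)\in\Bot$;
\item if $c\to_\mu c'$, then $(c,p)\in\Bot\iff(c',p)\in\Bot$;
\item if $(c,p)\in\Bot$ and $p\le q$, then $(c,q)\in\Bot$.
\end{itemize}
\end{defn}

By induction on $n$, a saturated pole satisfies
\begin{equation}\label{eq:sat}
(c_{(n)},p)\in\Bot\ \Longrightarrow\ (c,p+n\pb)\in\Bot.
\end{equation}
When $\norm\pb\ge1$, the main example is the \emph{time pole} $\{(c,p)\mid\Time(c)\le\norm p\}$.

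\subsection{Interpretation of constructors}

Weighted closed terms $(t_+,p)$ and $(t_-,q)$ are \emph{orthogonal} if $(\com{t_+}{t_-},p+q)\in\Bot$. We write $X^\bot$ for the set of weighted closed terms orthogonal to all members of $X$. On sets of weighted closed values, define
\begin{gather*}
X\otimes Y=\{((V,V'),p+q)\mid(V,p)\in X,\ (V',q)\in Y\},\\
\dn X=\{(\{V\},p)\mid(V,p)\in X\},\qquad !X=\{(!V,!p)\mid(V,p)\in X\}.
\end{gather*}
A \emph{domain} $\D$ is a nonempty family of sets of weighted closed positive values with two closure properties. It is closed under nonempty unions and intersections. It contains $X\otimes Y$, $\dn X$ and $!X$ whenever each of $X,Y$ is a member of $\D$ or the orthogonal of one. The \emph{full} domain consists of all such sets. A \emph{quantitative model} is a saturated pole together with a domain.

We put $\den\iota=\N$ and $\den{o^+}=\den{o^-}=\D$, and interpret arrow kinds by full function spaces. Variables, abstraction, application and arithmetic have their standard meaning under a valuation $\rho$. A positive formula denotes its values, and a negative formula its counter-values. The set of values of a formula is therefore $\norm P=\den P$ if it is positive, and $\norm N=\den N^\bot$ if it is negative. The remaining clauses are
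\begin{gather*}
\den{A^\bot}=\den A,\quad\den{A\otimes B}=\norm A\otimes\norm B,\quad\den{\dn A}=\dn\norm A,\quad\den{!A}=\,!\norm A,\\
\den{\exists x^\sigma.P}_\rho=\bigcup_{f\in\den\sigma}\den P_{\rho[x\leftarrow f]},\qquad
\den{\forall x^\sigma.P}_\rho=\bigcap_{f\in\den\sigma}\den P_{\rho[x\leftarrow f]}.
\end{gather*}
Finally, $(t,p)\Vdash A$ means $(t,p)\in\norm A^{\bot\bot}$.

\begin{rmks}
This is the interpretation of \cite{Br12}, up to two conventions.
\begin{enumerate}
\item There, an element of kind $o^-$ is a set $X^\bot$, and negation sends it back to $X$. We record $X$ itself, so that this operation is always well defined.
\item There, $!$ is applied to the values in $X^{\bot\bot}$ instead of $X$. The two agree on negative formulas. In general, that variant can be taken as the value of a variable of kind $o^+\to o^+$, and our theorems hold for all valuations.
\end{enumerate}
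\end{rmks}

\subsection{Ordinary realizability}

An \emph{ordinary pole} is a saturated pole over the one-element monoid. It is thus a set of closed commands that is closed under anti-reduction and invariant under $\mu$-steps. With the full domain it defines a \emph{Krivine model}, whose interpretation we mark with $\bullet$. Such a pole is \emph{coherent} if no term without instructions realizes $(\exists X.X)^\bot$.

\section{A forcing decomposition}\label{sec:forcing}

The construction has four stages.
\begin{enumerate}
\item We define two counter machines. A pole of either machine, together with a forcing predicate, gives a quantitative pole.
\item We compile the machines into the calculus.
\item We turn each pole of a machine into an ordinary pole.
\item We translate all constructors and compare the two models.
\end{enumerate}

\subsection{Counter machines}

Write $\{V\}^n$ for $V$ enclosed in $n$ pairs of braces.

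\begin{defn}
The \emph{countdown machine} has the states $\bar n=\{\sharp\}^n$. We put $\nxt(\overline{n+1})=\bar n$ and leave $\nxt(\bar0)$ undefined.

The \emph{stopwatch machine} has the states $K_{c,n}=\{(\mu x.c,\sharp)\}^n$, where $c$ is a closed command that serves as a label. We put $\nxt(K_{c,n})=K_{c,n+1}$.

In both machines, a \emph{configuration} is a pair $(d,K)$ of a closed command and a state. It steps to $(d',K)$ if $d\to_\mu d'$, and to $(d',\nxt(K))$ if $d\to_\beta d'$ and $\nxt(K)$ is defined. A \emph{machine pole} is a set $\B$ of configurations that is closed under anti-reduction and invariant under $\mu$-steps.
\end{defn}

The first machine is Brunel's, except that an exhausted counter blocks instead of diverging. This makes no difference to its poles. Invariance under $\mu$-steps is required so that the induced quantitative poles are saturated. For the rest of this section, fix either machine and a machine pole $\B$.

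\begin{defn}
A \emph{forcing predicate} assigns a set $C[p]$ of states to each $p\in\M$, in such a way that:
\begin{itemize}
\item[(F1)] if $p\le q$, then $C[q]\subseteq C[p]$;
\item[(F2)] if $K\in C[p+\pb]$, then $\nxt(K)$ is defined and belongs to $C[p]$.
\end{itemize}
We put $\B_C=\{(c,p)\mid(c,K)\in\B\text{ for all }K\in C[p]\}$.
\end{defn}

\begin{prop}\label{prop:saturated}
$\B_C$ is a saturated pole.
\end{prop}
\begin{proof}
Let $c\to_\beta c'$, $(c',p)\in\B_C$ and $K\in C[p+\pb]$. By (F2), $(c,K)$ steps to $(c',\nxt(K))\in\B$, so $(c,K)\in\B$. The other two conditions follow from the $\mu$-invariance of $\B$ and from (F1).\qed
\end{proof}

\subsection{Program transformation}

We define a term $t^*$ for each term $t$, and a command $c^*[s]$ for each command $c$ and fresh variable $s$. Variables and instructions are unchanged, and
\begin{gather*}
(V,V')^*=(V^*,V'^*),\qquad\{V\}^*=\{V^*\},\qquad(!V)^*=\,!V^*,\\
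(\mu\kappa.c)^*=\mu(\kappa,s).c^*[s],\qquad(\mu\pi.c)^*=\mu(z,s).\com{z}{\mu\pi.\tick(s,c)},\\
(t\star V)^*[s]=\com{(V^*,s)}{t^*}.
\end{gather*}
Only $\tick$ depends on the machine:
\[
\tick(s,c)=\begin{cases}\com{s}{\mu\{s'\}.c^*[s']}&\text{(countdown)},\\
\com{\{s\}}{\mu s'.c^*[s']}&\text{(stopwatch)}.\end{cases}
\]
The transformation is linear in size and uses each new variable once. The term $t^*$ is negative unless $t$ is a positive value. We put $t^\circ=(\mu\alpha.\com{t}{\alpha})^*$ when $t$ is a positive value, and $t^\circ=t^*$ otherwise.

\begin{prop}\label{prop:simulation}
The transformation is injective and commutes with the substitution of values. It preserves the polarity of values and the outermost constructor of positive values. Moreover:
\begin{enumerate}
\item if $(c,K)$ steps to $(c',K')$, then $c^*[K]$ reduces to $c'^*[K']$ in one or three steps;
\item if $(c,K)$ has no step, then $c^*[K]$ reaches a normal form in at most two steps;
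\item no command strictly between $c^*[K]$ and $c'^*[K']$ in (1), or after $c^*[K]$ in (2), has a negative side of the form $t^*$.
\end{enumerate}
\end{prop}
\begin{proof}
The first assertions follow by induction. For injectivity, the images of $\mu\alpha.c$ and $\mu x.c$ differ in the polarity of their first bound variable. The positive side of their body is a pair, whereas for $\mu\pi.c$ it is a variable.

If the head of $c$ is an instruction, then $c^*[K]$ is normal. If $c=(\mu\kappa.d)\star V$, then $c^*[K]$ reduces in one step to $(d[V/\kappa])^*[K]$. If $c=(\mu\pi.d)\star V$, then it reduces to
\[e_1=\com{V^*}{\mu\pi.\tick(K,d)}.\]
Now $V^*$ matches $\pi$ exactly when $V$ does, that is, when $c\to_\beta c'$ for some $c'$. In that case $e_1$ reduces to $e_2=\tick(K,c')$. This command reduces to $c'^*[\nxt(K)]$ if $\nxt(K)$ is defined, and is normal otherwise. This proves (1) and (2).

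A closed negative term of the form $t^*$ is either an instruction or an abstraction $\mu(\kappa,s).e$ in which the positive side of $e$ is not closed. In $e_1$, the body of the abstraction has the closed positive side $K$ or $\{K\}$. In $e_2$, the abstraction does not bind a pair. This proves (3).\qed
\end{proof}

\subsection{The ground pole}

\begin{defn}
Let $\Bad$ be the set of all reducts, in zero or more steps, of the commands $c^*[K]$ such that the configuration $(c,K)$ is not in $\B$. Put
\[\B^\bullet=\{e\text{ closed}\mid\widehat e\text{ contains }\sharp\text{ and }\widehat e\notin\Bad\}.\]
\end{defn}

The next lemma says that an argument which is not a transformed value can never refute a transformed program.

\begin{lem}\label{lem:ground}
The set $\B^\bullet$ is a coherent ordinary pole. Let $t$ be a closed term that is not a positive value, $u$ a closed value of the opposite polarity, and $K$ a state. Then
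\[\com{(u,K)}{t^*}\notin\B^\bullet\iff u=V^*\text{ for a value $V$ with }(t\star V,K)\notin\B.\]
\end{lem}
\begin{proof}
Invariance under $\mu$-steps holds by definition. Let $e\to_\beta e'\in\B^\bullet$. Then $e=\widehat e$, and $e$ contains $\sharp$ because reduction creates no instruction. If $e$ were in $\Bad$, its reduct $\widehat{e'}$ would be too. So $e\in\B^\bullet$. For coherence, if $w$ contains no instruction then $\com{\{\delta\}}{w}\notin\B^\bullet$.

The command $e=\com{(u,K)}{t^*}$ is $\mu$-normal and contains $\sharp$. It is therefore outside $\B^\bullet$ exactly when it is in $\Bad$. This gives the implication from right to left.

Conversely, suppose that $e$ is a reduct of $c^*[K_0]$ with $(c,K_0)\notin\B$. By Property \ref{prop:simulation}, $e=d^*[K']$ for a configuration $(d,K')$ reachable from $(c,K_0)$. Since $\B$ is closed under anti-reduction, $(d,K')\notin\B$. By injectivity, $K'=K$ and $d=t\star V$ with $V^*=u$.\qed
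\end{proof}

\subsection{Formula translation}

Fix a forcing predicate $C$ and a domain $\D$ for $\B_C$. The \emph{ground model} is the Krivine model of $\B^\bullet$. As in \cite{Br12}, its language contains a kind $\km$ of conditions, interpreted by $\M$, together with the operations $+$ and $!$ and the predicate $C:\km\to o^+$. It also contains guarded formulas $\langle p=q\rangle P$, whose values are those of $P$ if $p$ and $q$ have the same value, and which have no values otherwise.

For $Y:\km\to o^\pm$, Brunel's \emph{forcing orthogonal} is
\[\overline Y=\lambda p.\bigl(\exists r.\,Yr\otimes C[p+r]\bigr)^\bot.\]
We identify a ground predicate $Y$ with the function $p\mapsto\norm{Yp}^\bullet$. The \emph{trace} of a function $Z$ from $\M$ to sets of closed values is
\[\tr Z=\{(V,p)\mid V\text{ is a closed value and }V^*\in Z(p)\}.\]

Kinds are translated by $\iota^\dagger=\iota$, $(o^\pm)^\dagger=\km\to o^+$ and $(\sigma\to\tau)^\dagger=\sigma^\dagger\to\tau^\dagger$. We define maps $\inn_\sigma:\den\sigma\to\den{\sigma^\dagger}^\bullet$ and $\out_\sigma:\den{\sigma^\dagger}^\bullet\to\den\sigma$ by induction on $\sigma$.
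\begin{itemize}
\item At $\iota$, both are the identity.
\item At $o^\pm$, put $(\inn X)(p)=\{V^*\mid(V,p)\in X\}$. Put $\out Z=\tr Z$ if this set is in $\D$, and let $\out Z$ be a fixed member of $\D$ otherwise.
\item At $\sigma\to\tau$, put $\inn f=\inn_\tau\circ f\circ\out_\sigma$ and $\out F=\out_\tau\circ F\circ\inn_\sigma$.
\end{itemize}
The elements $\inn f$ are the \emph{names}. We add a ground constant $\nu$ that denotes $\inn\circ\out$ at kind $o^+$. When $\D$ is full, $\nu$ is just intersection with the set of transformed values, and does not depend on $\B$ or $C$. Put
\[\nu_\iota=\lambda n.n,\qquad\nu_{o^\pm}=\nu,\qquad\nu_{\sigma\to\tau}=\lambda F.\lambda x.\nu_\tau(F(\nu_\sigma x)).\]
By induction, $\nu_\sigma$ denotes $\inn_\sigma\circ\out_\sigma$.

\begin{defn}
The translation sends $T:\sigma$ to $T^\dagger:\sigma^\dagger$. It commutes with variables, abstraction, application, zero, successor and the recursors. For formulas we write $P^*=P^\dagger$ and $N^*=\overline{N^\dagger}$, and we put
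\begin{align*}
(A^\bot)^\dagger&=A^\dagger,\\
(A\otimes B)^\dagger&=\lambda r.\exists p.\exists q.\langle r=p+q\rangle(A^*p\otimes B^*q),\\
(\dn A)^\dagger&=\lambda r.\dn(A^*r),\\
(!A)^\dagger&=\lambda r.\exists q.\langle r=\,!q\rangle\,!(A^*q),\\
(\mathsf Qx^\sigma.P)^\dagger&=\lambda r.\mathsf Qx^{\sigma^\dagger}.(\lambda x.P^\dagger)(\nu_\sigma x)\,r\qquad(\mathsf Q\in\{\exists,\forall\}).
\end{align*}
Finally, $p\Vdash_fN$ is $N^*p$, and $p\Vdash_fP$ is $\overline{\overline{P^*}}\,p$.
\end{defn}

On propositional multiplicative formulas this is the translation of \cite{Br12}.

\subsection{A higher-order connection theorem}

We compare the ground model with the quantitative model $(\B_C,\D)$.

\begin{lem}\label{lem:orth}
Let $t$ be a closed term that is not a positive value, and let $Y$ be a ground predicate of the opposite polarity. Then
\[t^*\in\norm{\overline Yp}^\bullet\iff(t,p)\in(\tr Y)^\bot.\]
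In particular, $\tr\overline Y=(\tr Y)^\bot$ when $Y$ is positive.
\end{lem}
\begin{proof}
The left side says that $\com{(u,K)}{t^*}\in\B^\bullet$ for all $r\in\M$, $u\in Y(r)$ and $K\in C[p+r]$. By Lemma \ref{lem:ground}, this holds if and only if $(t\star V,K)\in\B$ for all $(V,r)\in\tr Y$ and $K\in C[p+r]$. By the definition of $\B_C$, this is the right side.\qed
\end{proof}

Define relations $\sim_\sigma$ between $\den{\sigma^\dagger}^\bullet$ and $\den\sigma$ as follows. At $\iota$, the relation is equality. At $o^\pm$, $Z\sim X$ means $\tr Z=X$. Two functions are related if they send related arguments to related results. Two valuations are related if they are related on each variable.

\begin{lem}\label{lem:names}
At every kind, $\inn f\sim f$, and $F\sim f$ implies $\out F=f$. Consequently $\out_\sigma$ is surjective, and $\nu_\sigma F\sim\out_\sigma F$ for every $F$.
\end{lem}
\begin{proof}
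We prove the first two claims together, by induction on the kind. They are trivial at $\iota$. At $o^\pm$ they follow from the injectivity of $V\mapsto V^*$.

At $\sigma\to\tau$, let $G\sim g$. Then $\out G=g$, so $(\inn f)G=\inn(fg)\sim fg$. Next, suppose $F\sim f$. For every $g$ we have $\inn g\sim g$, hence $F(\inn g)\sim fg$. Therefore $(\out F)g=\out(F(\inn g))=fg$.

It follows that $\out\circ\inn$ is the identity, and that $\nu_\sigma F=\inn(\out F)\sim\out F$.\qed
\end{proof}

In particular, every valuation $\rho$ is related to a ground valuation, namely $\inn\circ\rho$.

\begin{thm}[Connection theorem]\label{th:connection}
Let $\rho^\bullet\sim\rho$, and let $A$ be any formula. Then $\tr A^*=\norm A$ under these valuations. Moreover, for every closed term $t$ of the polarity of $A$ and every $p\in\M$,
\[(t,p)\Vdash A\iff t^\circ\Vdash^\bullet(p\Vdash_fA).\]
\end{thm}
\begin{proof}
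We prove by induction on $T:\sigma$ that $\den{T^\dagger}^\bullet_{\rho^\bullet}\sim_\sigma\den T_\rho$ for all related valuations. When $T$ is a formula $A$, this implies $\tr A^*=\norm A$. That is immediate if $A$ is positive, and follows from Lemma \ref{lem:orth} if $A$ is negative.
\begin{itemize}
\item The cases of variables, abstraction, application, zero and successor follow from the definition of $\sim$. For $rec_\tau$, use induction on the integer argument. Negation changes neither side.
\item We have $(V,r)\in\tr(A\otimes B)^\dagger$ if and only if $V^*=(u,u')$ and $r=p+q$ for some $u\in A^*(p)$ and $u'\in B^*(q)$. Such a $V$ is a pair $(V_1,V_2)$ with $V_1^*=u$ and $V_2^*=u'$. So the trace is $\tr A^*\otimes\tr B^*=\norm A\otimes\norm B$. The cases $\dn A$ and $!A$ are the same, with one component.
\item Traces commute with pointwise unions and intersections. By the induction hypothesis and Lemma \ref{lem:names},
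\[
\tr\den{(\exists x^\sigma.P)^\dagger}^\bullet_{\rho^\bullet}
=\bigcup_F\tr\den{P^\dagger}^\bullet_{\rho^\bullet[x\leftarrow\nu_\sigma F]}
=\bigcup_F\den P_{\rho[x\leftarrow\out F]}.
\]
Since $\out_\sigma$ is surjective, this is $\den{\exists x^\sigma.P}_\rho$. For $\forall$, replace the unions by intersections.
\end{itemize}

If $A$ is negative, then $\norm A^{\bot\bot}=\norm A$, and the displayed equivalence is the equality $\tr A^*=\norm A$.

Let $A$ be positive. The negative predicate $Y=\overline{A^*}$ has trace $\norm A^\bot$. If $t$ is not a value, Lemma \ref{lem:orth} applied to $Y$ gives the equivalence. If $t$ is a value, apply this to $\mu\alpha.\com t\alpha$. By $\mu$-invariance, that term realizes $A$ with the same weights as $t$.\qed
\end{proof}

\begin{exa}
Suppose $\norm\pb\ge1$. On the countdown machine, take $C[p]=\{\bar n\mid n\ge\norm p\}$ and $\B=\{(c,\bar n)\mid\Time(c)\le n\}$. Then $\B_C$ is the time pole. With the soft monoid of \cite[\S4]{Br12}, the theorem decomposes the polynomial time model of SAL$\omega$.
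\end{exa}

\section{The converse}\label{sec:converse}

Over the full domain, the realizability relation determines the pole. Indeed, if $X$ has the value $\{(\sharp,0)\}$, then $(\mu x.c,p)\Vdash X^\bot$ if and only if $(c,p)\in\Bot$, for closed $c$. By Theorem \ref{th:connection}, the converse problem is therefore to decide which saturated poles have the form $\B_C$.

\subsection{A universal Krivine model}

On the stopwatch machine, let
\[\U=\{(d,K_{c,n})\mid c_{(n)}\text{ is undefined or differs from }\widehat d\,\}.\]
This set does not depend on any monoid.

\begin{thm}[Representation theorem]\label{th:universal}
The set $\U$ is a machine pole, and the coherent ordinary pole $\U^\bullet$ is decidable. For every quantitative monoid $\M$ and every $\pb\in\M$, the saturated poles are exactly the sets $\U_C$, where $C$ is a forcing predicate.

Hence, for every quantitative model $(\Bot,\D)$, there is a forcing predicate such that
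\[(t,p)\Vdash A\iff t^\circ\Vdash_{\U^\bullet}(p\Vdash_fA)\]
for all formulas $A$, all related valuations, all closed terms $t$ of the polarity of $A$, and all $p\in\M$.
\end{thm}
\begin{proof}
Membership of $(d,K)$ in $\U$ depends only on $\widehat d$ and $K$. If $d\to_\beta d'$ and $(d,K_{c,n})\notin\U$, then $c_{(n)}=d$. So $c_{(n+1)}=\widehat{d'}$, and $(d',K_{c,n+1})\notin\U$. Thus $\U$ is a machine pole. It is decidable by Property \ref{prop:mu}.

To decide whether $e\in\U^\bullet$, compute $\widehat e$. In the notation of the proof of Property \ref{prop:simulation}, the commands $e_2$ of the stopwatch machine are $\mu$-redexes. So $\widehat e\in\Bad$ if and only if $\widehat e$ is $d^*[K]$, or the command $e_1$ that follows it, for some $(d,K)\notin\U$. In both cases $d$ and $K$ can be read off $\widehat e$.

Each $\U_C$ is saturated by Property \ref{prop:saturated}. Conversely, given a saturated pole $\Bot$, put
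\[C[p]=\{K_{c,n}\mid(c,p+n\pb)\notin\Bot\}.\]
Condition (F1) holds because $\Bot$ is upward closed. Condition (F2) holds because $K_{c,n}\in C[p+\pb]$ and $K_{c,n+1}\in C[p]$ are the same statement.

If $(d,p)\notin\Bot$, then $K_{d,0}\in C[p]$ and $(d,K_{d,0})\notin\U$. So $(d,p)\notin\U_C$.

If $(d,p)\notin\U_C$, there is $K_{c,n}\in C[p]$ with $c_{(n)}=\widehat d$. Since $(c,p+n\pb)\notin\Bot$, implication \eqref{eq:sat} gives $(\widehat d,p)\notin\Bot$. So $(d,p)\notin\Bot$.

Hence $\Bot=\U_C$, and the last assertion is Theorem \ref{th:connection}.\qed
\end{proof}

\begin{rmks}
$ $
\begin{enumerate}
\item For countable $\M$, one may instead fix the forcing predicate and vary the ground. Choose distinct closed commands $c_q$ for $q\in\M$, and put $C[p]=\{K_{c_q,n}\mid p+n\pb\le q\}$. Given $\Bot$, let
\[\B=\{(d,K)\mid(d,p)\in\Bot\text{ and }K\in C[p]\text{ for some }p\}.\]
This is a machine pole, since $K_{c_q,n+1}\in C[p]$ implies $K_{c_q,n}\in C[p+\pb]$. Clearly $\Bot\subseteq\B_C$. Testing against $K_{c_p,0}$ gives the reverse inclusion.

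\item Some program transformation is necessary. In any Krivine model, the realizers of a negative formula are closed under the delay $t\mapsto\mu x.\com{\{\sharp\}}{\mu\{y\}.\com xt}$. In the time model, those of a given weight are not.

\item For the full domain, $\nu_\sigma$ may be omitted when $\sigma=\iota\to\dots\to\iota\to o^\pm$, because then $F\sim\out F$ for every $F$. So second-order logic needs no names.

They cannot be omitted in general. For the empty pole, $P=\forall X.\dn X^\bot$ and $Q=\forall X.X$ both denote $\emptyset$. The formula $R=\exists F^{o^+\to o^+}.FP\otimes(FQ)^\bot$ is then empty as well. Without names, $Q^\dagger$ is empty, but $P^\dagger(p)$ contains $\{\mu x.e\}$ for every $e\in\U^\bullet$. Such an $e$ exists, by Lemma \ref{lem:ground} with $u=\{\delta\}$. A ground $F$ can thus send $P^\dagger$ to the full predicate and $Q^\dagger$ to the empty one, and $R^\dagger$ has a nonempty trace.
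\end{enumerate}
\end{rmks}

\subsection{The countdown machine}

Call a saturated pole \emph{countdown-representable} if it equals $\B_C$ for a pole $\B$ and a forcing predicate $C$ of the countdown machine. Call it \emph{tame} if, for each $c$ with $\Time(c)=\infty$, the truth of $(c,p)\in\Bot$ does not depend on $p$. Poles that contain only terminating commands are tame. So are safety poles that accept every divergent command.

Write $p\equiv q$ when $p\le q\le p$. In this subsection we identify $\bar n$ with $n$.

\begin{thm}\label{th:countdown}
Suppose $\norm\pb\ge1$.
\begin{enumerate}
\item Every tame saturated pole is countdown-representable. If $\M$ is countable, one forcing predicate works for all tame poles.
\item Suppose also that $0\le p$ for all $p\in\M$, as the weakening rule requires. Then all saturated poles are countdown-representable if and only if, for every $p\in\M$, there is $n\in\N$ with $p\equiv n\pb$.
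\end{enumerate}
\end{thm}
\begin{proof}
(1) Let $\Bot$ be tame. We first choose a countable family of downward closed subsets of $\M$, each of bounded norm, with the following property:
\begin{quote}
whenever $(c,p)\notin\Bot$, some member $I$ of the family contains $p$ and satisfies $(c,q)\notin\Bot$ for all $q\in I$.
\end{quote}
The sets $\{q\mid(c,q)\notin\Bot,\ \norm q\le h\}$, indexed by $c$ and $h\in\N$, form such a family. If $\M$ is countable, we use instead the sets $\{q\mid q\le p\}$, which do not depend on $\Bot$.

List the family as $I_0,I_1,\dots$, with each member repeated infinitely often. Let $h_i$ bound the norm on $I_i$. Choose integers $n_i$ such that $n_0\ge h_0$ and $n_i-h_i>n_{i-1}+i$ for $i\ge1$. Put
\[C[p]=\{n_i-j\mid i,j\in\N,\ p+j\pb\in I_i\}.\]
Here $j\le\norm{p+j\pb}\le h_i$, so the integers with index $i$ lie in the block $[n_i-h_i,n_i]$. These blocks are disjoint. Condition (F1) holds because each $I_i$ is downward closed. If $p+\pb+j\pb\in I_i$, then $j+1\le h_i$ and $n_i-j-1\in C[p]$. This is (F2).

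Let $(c,n)\in\B$ if there are $k\le n$ and $q\in\M$ such that
\[c_{(k)}\text{ is defined},\qquad(c_{(k)},q)\in\Bot,\qquad n-k\in C[q].\]
This set is $\mu$-invariant. It is closed under anti-reduction, as one sees by replacing $k$ with $k+1$. Taking $k=0$ shows that $\Bot\subseteq\B_C$.

Now let $(c,p)\notin\Bot$, and choose $I$ as above. Choose $i$ with $I_i=I$, and with $i\ge\Time(c)$ if $\Time(c)$ is finite. Then $n_i\in C[p]$. Suppose that $(c,n_i)\in\B$, with witnesses $k$ and $q$. By \eqref{eq:sat}, $(c,q+k\pb)\in\Bot$. There are two cases.
\begin{itemize}
\item If $n_i-k$ lies in block $i$, then $q+k\pb\in I$. This contradicts the choice of $I$.
\item If it lies in an earlier block, then $k>i$. Since $c_{(k)}$ is defined, $\Time(c)=\infty$. This contradicts tameness, because $(c,p)\notin\Bot$.
\end{itemize}
So $(c,p)\notin\B_C$, and $\Bot=\B_C$.

(2) The sequence $\norm{n\pb}$ is strictly increasing. Suppose first that $p\equiv n(p)\pb$ for every $p$. Then $n(p)$ is unique, it is monotone in $p$, and $n(p+\pb)=n(p)+1$. So $C[p]=\{m\mid m\ge n(p)\}$ is a forcing predicate. For a saturated pole $\Bot$, the set $\B=\{(c,m)\mid(c,m\pb)\in\Bot\}$ is a machine pole. We have $\B_C=\Bot$ because $\Bot$ is upward closed.

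Suppose now that some $p$ is equivalent to no multiple of $\pb$. There is a largest $n$ with $n\pb\le p$, since any such $n$ is at most $\norm p$. Put $a=n\pb$. Then
\[p\not\le a\qquad\text{and}\qquad a+\pb\not\le p.\]
Let $\delta'=\mu(\alpha,\gamma).\com{(\alpha,\gamma)}{\alpha}$ and $\Omega'=\com{(\delta',\delta')}{\delta'}$, so that $\Omega'\to_\beta\Omega'$. Let $d=\com{\{\sharp\}}{\mu\{y\}.\Omega'}$, so that $d\to_\beta\Omega'$. Define $(c,r)\in\Bot$ if, for some $k$,
\[(c_{(k)}=\Omega\text{ and }p+k\pb\le r)\quad\text{or}\quad(c_{(k)}=\Omega'\text{ and }a+k\pb\le r).\]
This pole is saturated. It contains $(\Omega,p)$ and $(\Omega',a)$. By the two non-inequalities, it contains neither $(\Omega,a)$ nor $(d,p)$.

Assume that $\Bot=\B_C$. There are $m\in C[a]$ and $m'\in C[p]$ with $(\Omega,m)\notin\B$ and $(d,m')\notin\B$. We also have $(\Omega,m')\in\B$ and $(\Omega',m)\in\B$. If $m'\le m$, then $(\Omega,m)$ reduces to $(\Omega,m')$. If $m'>m$, then $(d,m')$ reduces to $(\Omega',m)$. Both cases contradict the closure of $\B$ under anti-reduction.\qed
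\end{proof}

\begin{rmk}
The last argument uses neither (F1), (F2) nor the $\mu$-invariance of $\B$, so it applies to the exact definitions of \cite{Br12}. The converse of Brunel's theorem is thus true over $\N$ with $\pb=1$, which is the monoid of that theorem. It is false over the soft monoid, whose element $(1,0)$ is equivalent to no multiple of the unit $(0,1)$.
\end{rmk}

\subsection{Forcing and normalization}

In \cite[\S5.8]{Br12}, the time model is decomposed over the pole of normalizing runs of the countdown machine. We show that the connection theorem cannot hold over the normalizing commands of the calculus itself.

Take $\M=\N$, with $\pb=1$, $\norm p=p$ and $!p=p$. Take the time pole with the full domain as the quantitative model, and the pole of normalizing commands as the ground.

\begin{thm}\label{th:normalization}
There are no polarity-preserving map $\phi$ on closed values and no family $(C[p])_{p\in\N}$ of sets of closed positive values such that
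\[\phi V\in\norm{A^*p}^\bullet_{\rho^\bullet}\iff(V,p)\in\norm A_\rho\]
for all $V$ and $p$, all propositional formulas $A$ and all ground valuations $\rho^\bullet$. Here $\rho(X)=\{(V,p)\mid\phi V\in\rho^\bullet(X)(p)\}$.
\end{thm}

No computability or compositionality is assumed of $\phi$. Over the pole $\U^\bullet$, the same equivalence holds with $\phi V=V^*$, by Theorems \ref{th:connection} and \ref{th:universal}.

\begin{proof}
Suppose that $\phi$ and $C$ exist. Write $w\perp_pu$ if $\com{(u,K)}{w}$ normalizes for every $K\in C[p]$. For closed negative terms $w$ and $t$, say that $w$ \emph{imitates} $t$ if, for all $p$ and all closed positive values $u$,
\[w\perp_pu\iff\Time(\com Vt)\le p\text{ for all }V\in\phi^{-1}(u).\]
Apply the hypothesis to $X^\bot$ and to $\dn X^\bot$. As ground values of $X$, take the empty predicate, and the predicates that contain a single $u$ at weight $0$ and nothing at other weights. This gives two facts.
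\begin{itemize}
\item[(a)] $\phi t$ imitates $t$, for every closed negative $t$.
\item[(b)] $V$ has the form $\{t\}$ with $t$ negative if and only if $\phi V$ has the form $\{w\}$ with $w$ negative. In that case $w$ imitates $t$.
\end{itemize}

\emph{Every closed positive value is in the image of $\phi$.} We first check that $\phi\sharp$ is an instruction. Give $X$ the full ground predicate and $Y$ the empty one. Any closed positive value other than an instruction lies in $\norm{A^*0}^\bullet$ for some $A$ among $A_1\otimes A_2$, $\dn A_1$ and $!A_1$, with $A_i\in\{X,Y^\bot\}$. But $(\sharp,0)\notin\norm A$ for each of these formulas.

Let $t_\Omega=\mu x.\Omega$. By (a), there is $K\in C[0]$ such that $\com{(\phi\sharp,K)}{\phi t_\Omega}$ diverges. Consider the open command $\com{(y,K)}{\phi t_\Omega}$. If it had a normal form, that form would remain normal when an instruction is substituted for $y$, since an instruction matches no pattern. So the open command diverges, and so do all its instances. Hence $\phi t_\Omega\not\perp_0u$ for every $u$. By (a), $\phi^{-1}(u)$ is never empty. We have also seen that $C[0]\ne\emptyset$.

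\emph{A program that resets the state.} Put
\[t=\mu\{\alpha\}.\com\sharp\alpha,\qquad a=\{\mu x.\com\sharp\delta\},\qquad b=\{t_\Omega\}.\]
The command $\com\sharp\delta$ is normal. Suppose $\phi V=\phi a$. By (b), $V=\{t_1\}$, and a single term imitates both $t_1$ and $\mu x.\com\sharp\delta$. Testing it against $u=\phi\sharp$ gives $\Time(\com\sharp{t_1})=0$. So $\Time(\com Vt)=1$.

By (a), it follows that $\phi t\perp_1\phi a$. On the other hand $\phi t\not\perp_1\phi b$, because $\com bt$ diverges. Choose $K_0\in C[1]$ such that $\com{(\phi b,K_0)}{\phi t}$ diverges, and put
\[w=\mu(y,s).\com{(y,K_0)}{\phi t}.\]
Then $w\perp_0\phi a$. Since $C[0]\ne\emptyset$, also $w\not\perp_0\phi b$.

The value $\{w\}$ is in the image of $\phi$, so by (b) the term $w$ imitates some $t'$. Hence $\Time(\com a{t'})=0$, while $\Time(\com V{t'})>0$ for some $V\in\phi^{-1}(\phi b)$. By (b), $V=\{t_2\}$ with $t_2$ negative.

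Finally, consider the open command $\com{\{\alpha\}}{t'}$. Its run contains no $\beta$-step, since its instance $\com a{t'}$ has none. Under $\mu$-steps, each occurrence of $\alpha$ stays inside the value $\{\alpha\}$. The run therefore ends in a normal command whose head is not $\alpha$, and every instance of such a command is normal. So $\Time(\com{\{t_2\}}{t'})=0$, a contradiction.\qed
\end{proof}

\section{Conclusion}

Quantitative realizability models are exactly the linear forcing extensions of one Krivine model, and the correspondence holds for all higher-order formulas. The countdown machine suffices for all tame poles, but not for all poles. The normalization model does not suffice even for the time pole. Two questions remain.

\subtitle{Theories}
Like Brunel's theorem, ours compares realizers term by term. A ground term outside the image of the transformation may realize a forcing formula that no transformed term realizes. We therefore make no claim about the theories defined by proof-like terms. It would be interesting to compare them when the proof-like terms of the ground are required to be affine.

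\subtitle{Individual poles}
Theorem \ref{th:countdown} classifies the monoids over which every pole is countdown-representable. Over the other monoids, we have no simple description of the representable poles that are not tame.

\begin{thebibliography}{12}

\bibitem{Br12}
A.~Brunel.
\newblock Quantitative classical realizability.
\newblock arXiv:1201.4307, 2012. Section numbers refer to this preprint.

\bibitem{Br14}
A.~Brunel.
\newblock \emph{The monitoring power of forcing program transformations}.
\newblock PhD thesis, Universit\'e Paris 13, 2014.

\bibitem{BM12}
A.~Brunel and A.~Madet.
\newblock Indexed realizability for bounded-time programming with references and type fixpoints.
\newblock arXiv:1206.4833, 2012.

\bibitem{DH11}
U.~Dal Lago and M.~Hofmann.
\newblock Realizability models and implicit complexity.
\newblock \emph{Theoretical Computer Science}, 412(20):2029--2047, 2011.

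\bibitem{Fr75}
H.~Friedman.
\newblock Equality between functionals.
\newblock In \emph{Logic Colloquium}, Lecture Notes in Mathematics 453, pages 22--37. Springer, 1975.

\bibitem{GM16}
M.~Guillermo and A.~Miquel.
\newblock Specifying Peirce's law in classical realizability.
\newblock \emph{Mathematical Structures in Computer Science}, 26(7), 2016.

\bibitem{Kr09}
J.-L. Krivine.
\newblock Realizability in classical logic.
\newblock \emph{Panoramas et Synth\`eses}, 27:197--229, 2009.

\bibitem{Kr11}
J.-L. Krivine.
\newblock Realizability algebras: a program to well order $\mathbb R$.
\newblock \emph{Logical Methods in Computer Science}, 7(3), 2011.

\bibitem{LPS26}
A.~Lucquin, L.~Pellissier and T.~Seiller.
\newblock Linear realisability and implicative algebras.
\newblock arXiv:2602.06576, 2026.

\bibitem{Mi11}
A.~Miquel.
\newblock Forcing as a program transformation.
\newblock In \emph{Logic in Computer Science}, pages 197--206. IEEE, 2011.

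\bibitem{Mi20}
A.~Miquel.
\newblock Implicative algebras: a new foundation for realizability and forcing.
\newblock \emph{Mathematical Structures in Computer Science}, 30(5), 2020.

\bibitem{Mu09}
G.~Munch-Maccagnoni.
\newblock Focalisation and classical realisability.
\newblock In \emph{Computer Science Logic}, pages 409--423. Springer, 2009.

\end{thebibliography}

\end{document}
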